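\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1}\ }{\nobreak\hfill$\square$\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SR}{\mathsf{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hom}{\mathrm{Hom}}
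\newcommand{\End}{\mathrm{End}}
\newcommand{\Proj}{\mathrm{Pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Alperin's conjecture and functorial equivalence of blocks over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $b$ be a block of a finite group over an algebraically closed field of characteristic $p>0$. We show that the terms of the Kn\"orr--Robinson alternating sum for $b$ can be assembled into a contractible complex of stable diagonal $p$-permutation functors over $\Z$. Suppose that $b$ has positive defect. For odd $p$, we deduce that the alternating sum vanishes if and only if its even part and its odd part are functorially equivalent over $\Z$. For $p=2$ the same holds after adding one copy of the trivial group to both parts. A block with quaternion defect groups shows that this copy cannot be cancelled.
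\end{abstract}
{\flushleft{\bf MSC2020:}} 20C20, 20J15, 19A22.
{\flushleft{\bf Keywords:}} block, Alperin's weight conjecture, diagonal $p$-permutation functor, functorial equivalence, contractible complex.

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, a finite group $G$, and a block idempotent $b$ of $kG$. Alperin's weight conjecture (\cite{Alperin}) predicts the number $l(kGb)$ of simple $kGb$-modules from $p$-local data. Kn\"orr and Robinson expressed it in terms of the set $\cS_p(G)$ of chains $\sigma=(1=P_0<P_1<\cdots<P_n)$ of $p$-subgroups of $G$. For such a chain put $|\sigma|=n$, let $G_\sigma$ be its stabilizer in $G$, and let $b_\sigma=\Br_{P_n}(b)$, a central idempotent of $kG_\sigma$. Set
$$n_{G,b}=\sum_{\sigma\in[G\backslash\cS_p(G)]}(-1)^{|\sigma|}\,l(kG_\sigma b_\sigma).$$
By \cite[Theorem~3.8]{KR}, the blockwise conjecture holds for all finite groups if and only if $n_{G,b}=0$ for all blocks of positive defect.

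For each commutative ring $\SR$, Bouc and Y\i lmaz (\cite{BY20}, \cite{BY22}) attached to $(G,b)$ a {\em diagonal $p$-permutation functor} $\SR T^\Delta_{G,b}$. Two pairs with isomorphic functors are {\em functorially equivalent over $\SR$}. Over an algebraically closed field $\F$ of characteristic $0$ these functors form a semisimple category. In its Grothendieck group, Boltje, Bouc and Y\i lmaz (\cite[Theorem~3.5]{BBY}) proved that
\begin{equation}\label{eq BBY}
\sum_{\sigma\in[G\backslash\cS_p(G)]}(-1)^{|\sigma|}\,[\F T^\Delta_{G_\sigma,b_\sigma}]=n_{G,b}\,[S_{\un,1,\F}],
\end{equation}
where $S_{\un,1,\F}$ is the functor of the trivial group. Huang and Y\i lmaz (\cite{HY}) gave a reformulation of this kind for the Galois version of the conjecture. More recently, a preprint of OpenAI (\cite{OpenAI}) gave a proof of the numerical blockwise conjecture, so that the right hand side of (\ref{eq BBY}) vanishes in positive defect. The general theory of the functors has also been developed over rings in which the primes other than $p$ are invertible (\cite{BY26}, \cite{BBY2}).

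Formula (\ref{eq BBY}) is an equality of multiplicities. In this paper we replace it by a complex and by an isomorphism, with coefficients in $\Z$ and hence in every commutative ring. We work in the additive category $\cB$ whose objects are direct sums of pairs $(G,b)$ and whose morphisms are virtual diagonal $p$-permutation bimodules (see Section~\ref{review}). Isomorphism in $\cB$ is functorial equivalence over $\Z$. The trivial group gives an object $\un$, and the {\em stable category} $\overline{\cB}$ is obtained by making $\un$ zero. Put
$$C^n=\bigoplus_{\substack{\sigma\in[G\backslash\cS_p(G)]\\ |\sigma|=n}}(G_\sigma,b_\sigma),\qquad C^{\ev}=\bigoplus_{n\ \mathrm{even}}C^n,\qquad C^{\od}=\bigoplus_{n\ \mathrm{odd}}C^n.$$

\begin{theorem}\label{thm complex}
For every finite group $G$ and every central idempotent $b$ of $kG$, there are morphisms which make
$$0\to C^0\to C^1\to C^2\to\cdots$$
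a contractible complex in $\overline{\cB}$. In particular, $C^{\ev}$ and $C^{\od}$ are stably functorially equivalent over $\Z$.
\end{theorem}

The next result says exactly how far the word ``stably'' can be removed.

\begin{theorem}\label{thm main}
Let $b$ be a block idempotent of $kG$. Consider the statements:
\begin{itemize}
\item[{\rm (i)}] $n_{G,b}=0$.
\item[{\rm (ii)}] $C^{\ev}\oplus\un$ and $C^{\od}\oplus\un$ are functorially equivalent over $\Z$.
\item[{\rm (iii)}] $C^{\ev}$ and $C^{\od}$ are functorially equivalent over every commutative local ring.
\item[{\rm (iv)}] $C^{\ev}$ and $C^{\od}$ are functorially equivalent over $\Z$.
\end{itemize}
Then {\rm (i)}, {\rm (ii)} and {\rm (iii)} are equivalent. If $p$ is odd, they are equivalent to {\rm (iv)}. For $p=2$, there is a block of a group of order $216$ which satisfies {\rm (i)} but not {\rm (iv)}.
\end{theorem}

Combined with \cite{OpenAI}, this gives (ii) and (iii) for every block of positive defect, and (iv) for every such block when $p$ is odd. That preprint is used only for this last deduction (Corollary~\ref{cor AWC}). All other results are independent of it.

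The passage from Theorem~\ref{thm complex} to Theorem~\ref{thm main} rests on a general lifting result, Theorem~\ref{thm lifting}. For odd $p$, it says that stably functorially equivalent blocks over $\Z$ with the same number of simple modules are functorially equivalent over $\Z$. Its analogue over $\F$ is \cite[Theorem~1.2]{BY24}, where it follows from semisimplicity.

The model for Theorem~\ref{thm complex} is Webb's split exact sequence of Mackey functors (\cite{Webb}). The idea of looking for contractible complexes behind Alperin's conjecture is due to Boltje (\cite{Boltje}). Webb's differentials are restriction maps. These do not serve for blocks, since restriction followed by truncation with the idempotents $b_\sigma$ need not be transitive. We construct the differential by descending induction on the order of vertices instead, with a patching argument in the style of Milnor at each step. The construction involves choices, and we do not claim that the resulting isomorphisms are $p$-permutation equivalences in the sense of \cite{BP}.

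Section~\ref{review} recalls the definitions, and Section~\ref{brauer} sets up the functors used in the induction. Theorem~\ref{thm complex} is proved in Section~\ref{complex}, the lifting result in Section~\ref{lifting}, and Theorem~\ref{thm main} in Section~\ref{alperin}.

\begin{notation}
Groups and bisets are finite, and modules are finitely generated. For a $G$-set $X$, the symbol $[G\backslash X]$ stands for a set of orbit representatives. We write $G_{p'}$ for the set of $p$-regular elements of $G$, and $n_p$ for the $p$-part of an integer $n$.
\end{notation}

\section{Review of diagonal bimodules and functorial equivalence}\label{review}

\begin{nothing}
We regard a $(kH,kG)$-bimodule as a $k[H\times G]$-module via $(h,g)m=hmg^{-1}$. For an isomorphism $\varphi\colon P\to Q$ between $p$-subgroups $P\le G$ and $Q\le H$, put $\Delta_\varphi=\{(\varphi(x),x)\mid x\in P\}$. A bimodule is called {\em diagonal} if it is a $p$-permutation module whose indecomposable summands have vertices of the form $\Delta_\varphi$. Equivalently, it is a direct summand of $kU$ for an $(H,G)$-biset $U$ which is {\em bifree}, that is, free on each side. The group $T^\Delta(H,G)$ is the free abelian group on the isomorphism classes of indecomposable diagonal bimodules.
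\end{nothing}

\begin{nothing}
A {\em pair} $(G,b)$ consists of a group $G$ and a central idempotent $b$ of $kG$, not necessarily primitive. We abbreviate $(G,1)$ to $G$. The objects of $\cB$ are the finite formal direct sums of pairs. The morphisms from $(G,b)$ to $(H,c)$ form the subgroup of $T^\Delta(H,G)$ spanned by the $(kHc,kGb)$-bimodules, and morphisms between sums are matrices. Composition is induced by the tensor product, and the identity of $(G,b)$ is $[kGb]$. Thus $(G,b)$ is a direct summand of $G$.

Extending scalars on morphisms gives a category $\SR\cB$, the additive closure of the category $\SR\mathcal{B}\ell_k$ of \cite{BBY}. The functor $\SR T^\Delta_{G,b}$ is represented by $(G,b)$. By Yoneda's lemma, isomorphism in $\SR\cB$ is therefore functorial equivalence over $\SR$, extended to direct sums.

For $m\ge0$, let $\cI_m(X,Y)$ be the group of morphisms $X\to Y$ spanned by the indecomposable bimodules with vertices of order at most $p^m$. We shall see in Lemma~\ref{lem ideal} that $\cI_m$ is an ideal of $\cB$. The ideal $\cI_0$ is spanned by the projective bimodules, and it consists of the morphisms which factor through a sum of copies of $\un$. So $\overline{\cB}=\cB/\cI_0$. A morphism of $\cB$ which becomes invertible in $\overline{\cB}$ is a {\em stable isomorphism}.

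Taking $k$-duals gives a contravariant involution $\alpha\mapsto\alpha^*$ of $\cB$, which fixes the objects and preserves each $\cI_m$. For a diagonal bimodule $M$, the functor $M^*\otimes_{kH}-$ is adjoint to $M\otimes_{kG}-$ on both sides.
\end{nothing}

\begin{nothing}\label{broue}
Let $D$ be a $p$-subgroup of a group $\Gamma$, and let $M(D)$ denote the Brauer quotient of a $k\Gamma$-module $M$. We use the following facts (\cite{Broue}).
\begin{enumerate}
\item For a $\Gamma$-set $U$ one has $(kU)(D)=k[U^D]$. A homomorphism of permutation modules induces on Brauer quotients the submatrix indexed by the $D$-fixed points.
\item If $M$ is an indecomposable $p$-permutation module, then $M(D)\ne0$ if and only if $D$ lies in a vertex of $M$. If $D$ is a vertex, then $M$ is a summand of $k[\Gamma/D]$.
\item The map $M\mapsto M(D)$ is a bijection from the isomorphism classes of indecomposable $p$-permutation modules with vertex $D$ to those of indecomposable projective $k[N_\Gamma(D)/D]$-modules.
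\end{enumerate}
\end{nothing}

\begin{nothing}\label{contractible}
Let $\cJ$ be an ideal of an additive category, and let $C$ be a graded object with finitely many nonzero terms. An endomorphism $d$ of $C$ of degree $1$ is {\em contractible modulo $\cJ$} if $d^2\in\cJ$ and $dh+hd-1\in\cJ$ for some $h$ of degree $-1$. When $\cJ=0$ we just say {\em contractible}. Modulo $\cJ$ we have $(d+h)^2=1+h^2$, and $h^2$ is nilpotent. So $d+h$ induces an isomorphism modulo $\cJ$ from the even part of $C$ to its odd part.
\end{nothing}

\section{Brauer functors}\label{brauer}

\begin{nothing}
Let $M$ be a diagonal $(kH,kG)$-bimodule, and let $P\le G$ and $Q\le H$ be $p$-subgroups of the same order. Put
$$M[Q,P]=\bigoplus_{\varphi}M(\Delta_\varphi),$$
where $\varphi$ runs over the isomorphisms $P\to Q$. The group $N_H(Q)\times N_G(P)$ acts on this space, permuting the summands. For a bifree biset $U$, the set $U[Q,P]=\{u\in U\mid Qu=uP\}$ is the disjoint union of the sets $U^{\Delta_\varphi}$. Hence $(kU)[Q,P]=k\big(U[Q,P]\big)$.

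Suppose that $P$ and $Q$ are normal. We call $U$ {\em full} (for $Q$ and $P$) if $U[Q,P]=U$. A bimodule is {\em full} if it is a summand of $kU$ for a full bifree biset $U$. Tensor products and duals of full bimodules are full. Without the normality assumption, $M[Q,P]$ is a full $(kN_H(Q),kN_G(P))$-bimodule.
\end{nothing}

\begin{lemma}\label{lem full}
Let $M$ be a diagonal $(kH,kG)$-bimodule.
\begin{enumerate}
\item Suppose that $P$ and $Q$ are normal. If $M$ is full, then $M[Q,P]\cong M$. If $M$ is indecomposable with vertex $D$ and $M[Q,P]\ne0$, then $(H\times G)/D$ is full, and so $M$ is full.
\item In general, $M[Q,P]$ is isomorphic to the sum of the full terms in a decomposition of $\Res^{H\times G}_{N_H(Q)\times N_G(P)}M$ into indecomposables.
\end{enumerate}
\end{lemma}

\begin{proof}
Choosing a $(Q\times P)$-stable basis shows that $\dim M[Q,P]\le\dim M$. If $U$ is full, equality holds for $kU$, and hence for all its summands. Moreover $(kU)[Q,P]=kU$, and the algebra endomorphism $\theta\colon f\mapsto f[Q,P]$ of $\End_{k[H\times G]}(kU)$ deletes the matrix entries indexed by two points fixed by different groups $\Delta_\varphi$. So $\theta^2=\theta$. By the equality of dimensions, $\ker\theta$ contains no nonzero idempotent, and so it lies in the radical. Thus every idempotent $e$ is conjugate to $\theta(e)$. For $M=e(kU)$ this gives $M[Q,P]=\theta(e)(kU)\cong M$.

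If $M$ is indecomposable and $M[Q,P]\neq0$, then $D$ contains a conjugate of some $\Delta_\varphi$ with $\varphi\colon P\to Q$. As $P$ and $Q$ are normal, every point of $(H\times G)/D$ is fixed by a group of this form. This proves Assertion~1. Assertion~2 follows by applying Assertion~1 to the summands of the restriction.
\end{proof}

The following lemma is a form of the known formula for Brauer quotients of tensor products (see \cite{BD}, \cite{BP}). We include the proof.

\begin{lemma}\label{lem tensor}
Let $M$ be a diagonal $(kH,kG)$-bimodule and $N$ a diagonal $(kK,kH)$-bimodule. Let $P\le G$ and $S\le K$ have order $p^m$. Then
$$(N\otimes_{kH}M)[S,P]\cong\bigoplus_Q N[S,Q]\otimes_{kN_H(Q)}M[Q,P],$$
where $Q$ runs over representatives of the conjugacy classes of subgroups of $H$ of order $p^m$.
\end{lemma}

\begin{proof}
If $y\in N^{\Delta_\psi}$ and $x\in M^{\Delta_\varphi}$, then $y\otimes x$ is fixed by $\Delta_{\psi\varphi}$. It is a relative trace from a proper subgroup if $x$ or $y$ is one. We obtain a bimodule homomorphism from right to left, natural in $M$ and $N$. So we may assume that $M=kU$ and $N=kV$ with $U$ and $V$ bifree.

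Let $[v,u]\in(V\times_HU)[S,P]$. For each $x\in P$ there are $s\in S$ and $h\in H$ with $sv=vh$ and $hu=ux$. By freeness, $x\mapsto h$ is an injective homomorphism. Its image $Q$ satisfies $Qu=uP$ and $Sv=vQ$, and is determined by $u$. Replacing $(v,u)$ by $(vt^{-1},tu)$ with $t\in H$ replaces $Q$ by $tQt^{-1}$. Hence $(V\times_HU)[S,P]$ is the disjoint union of the sets $V[S,Q]\times_{N_H(Q)}U[Q,P]$, as required.
\end{proof}

\begin{nothing}
Let $\cD_m$ be the additive category of formal direct sums of triples $(H,c,P)$, where $(H,c)$ is a pair and $P$ is a normal subgroup of $H$ of order $p^m$. Its morphisms are the morphisms of $\cB$ spanned by full bimodules. We regard objects and morphisms of $\cD_m$ as objects and morphisms of $\cB$ by forgetting the subgroups $P$. Note that $\cD_0=\cB$. Let $\cJ_m$ consist of the morphisms of $\cD_m$ which lie in $\cI_m$.

For each group $G$, choose representatives $P$ of the conjugacy classes of subgroups of order $p^m$, and put
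$$\Psi_m(G,b)=\bigoplus_P\big(N_G(P),\Br_P(b),P\big),\qquad \Psi_m[M]=\big(\,[M[Q,P]]\,\big)_{Q,P}.$$
The bimodule $(kG)[Q,P]$ is spanned by the elements of $G$ which conjugate $P$ to $Q$. By \ref{broue}(1), multiplication by $b$ induces multiplication by $\Br_P(b)$ on $(kG)[P,P]=kN_G(P)$. So $\Psi_m[kGb]$ is the identity of $\Psi_m(G,b)$. By Lemma~\ref{lem tensor}, we have defined an additive functor $\Psi_m\colon\cB\to\cD_m$. By Lemma~\ref{lem full}(2), it commutes with duality.
\end{nothing}

\begin{lemma}\label{lem ideal}
\begin{enumerate}
\item For $m\ge1$, the functor $\Psi_m$ maps $\cI_m(X,Y)$ onto $\cJ_m(\Psi_mX,\Psi_mY)$, with kernel $\cI_{m-1}(X,Y)$.
\item For $m\ge0$ one has $\cI_m=\bigcap_{j>m}\ker\Psi_j$. Hence $\cI_m$ is an ideal of $\cB$, and $\cJ_m$ is an ideal of $\cD_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $X=G$ and $Y=H$. Clearly $\Psi_m$ kills $\cI_{m-1}$. By \ref{broue}(3), the indecomposable diagonal bimodules with vertices of order $p^m$ are parametrized by the $(H\times G)$-classes of pairs $(\Delta_\varphi,E)$. Here $\varphi\colon P\to Q$ is an isomorphism between chosen representatives, and $E$ is an indecomposable projective module for $N_{H\times G}(\Delta_\varphi)/\Delta_\varphi$. Two such pairs are conjugate if and only if they have the same $P$ and $Q$ and are conjugate under $N_H(Q)\times N_G(P)$. This group contains $N_{H\times G}(\Delta_\varphi)$. So the same classes parametrize the basis of $\cJ_m(\Psi_mG,\Psi_mH)$.

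Let $M$ have parameter $(\Delta_\varphi,E)$. The only nonzero component of $\Psi_m[M]$ is $M[Q,P]$. By Lemma~\ref{lem full}, each of its indecomposable summands has a vertex $\Delta_\psi$ with $\psi\colon P\to Q$, and it has the same Brauer quotients as $M$ at these subgroups. Hence it is indecomposable with parameter $(\Delta_\varphi,E)$. This proves Assertion~1 for $X=G$ and $Y=H$.

Assertion~2 follows by considering the largest order of a vertex occurring in a given morphism. Assertion~1 then passes to direct summands and direct sums.
\end{proof}

\begin{nothing}
Let $X=(H,c,P)$ be a triple in $\cD_m$, and let $j\ge0$. The summands of $\Psi_jX$ are indexed by subgroups $Q$ of $H$. Let $\Psi_j^{\inn}X$, $\Psi_j^{\out}X$ and $\Psi_j^+X$ be the sums of those with $Q\le P$, with $Q\not\le P$, and with $Q\ge P$, respectively. We extend this notation additively to all objects of $\cD_m$.
\end{nothing}

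\begin{lemma}\label{lem inout}
Let $f$ be a morphism of $\cD_m$.
\begin{enumerate}
\item The morphism $\Psi_jf$ is block diagonal when the summands are grouped according to the value of $|QP|$. Hence $\Psi_j^{\inn}$, $\Psi_j^{\out}$ and $\Psi_j^+$ are additive functors $\cD_m\to\cD_j$, and $\Psi_jf=\Psi_j^{\inn}f\oplus\Psi_j^{\out}f$.
\item If $f\in\cJ_m$, then $\Psi_j^{\out}f=0$.
\item The functor $\Psi_m^{\inn}$ is the identity of $\cD_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be an indecomposable full bimodule from $(H,c,P)$ to $(H',c',P')$, with vertex $D$. It is a summand of $kU$, where $U=(H'\times H)/D$ is full. If $M[Q',Q]\ne0$, then $Q'u=uQ$ for some $u\in U$. It follows that $Q'P'u=uQP$, and so $|Q'P'|=|QP|\le|D|$. This proves Assertions~1 and~2. Assertion~3 follows from Lemma~\ref{lem full}(1), since $\Br_P(c)=c$ when $P$ is normal.
\end{proof}

\begin{nothing}\label{pi eta}
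Let $P\le G$ be a chosen representative of order $p^m$. Induction and restriction give morphisms
$$\pi_P=[b\,kG\,\Br_P(b)]\colon\big(N_G(P),\Br_P(b)\big)\to(G,b)\qquad\text{and}\qquad\eta_P=\pi_P^*.$$
Apply the description of $(kG)[Q',Q]$ above to $kG$ as a $(kG,kN_G(P))$-bimodule, and compose with the identities of the two pairs. This gives the following facts about the components of $\Psi_j\pi_P$ and $\Psi_j\eta_P$ between the summands indexed by $Q\le N_G(P)$ and by $Q'\le G$:
\begin{enumerate}
\item They are zero unless $Q$ and $Q'$ are conjugate in $G$.
\item They are the identity if $j=m$ and $Q=Q'=P$.
\end{enumerate}
\end{nothing}

\section{A stably contractible complex}\label{complex}

We begin with the patching step.

\begin{lemma}\label{lem patch}
Let $m\ge1$, and let $d$ be an endomorphism of degree $1$ of a graded object of $\cB$. If $d$ is contractible modulo $\cI_m$ and $\Psi_md$ is contractible, then $d$ is contractible modulo $\cI_{m-1}$.
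\end{lemma}

\begin{proof}
Write $\Psi=\Psi_m$. We have $d^2\in\cI_m\cap\ker\Psi=\cI_{m-1}$. Choose $h$ with $r=1-dh-hd\in\cI_m$, and let $h'$ be a contraction of $\Psi d$. Since $(\Psi d)^2=0$, the morphism $\Psi r$ commutes with $\Psi d$. By Lemma~\ref{lem ideal}, there is $s\in\cI_m$ of degree $-1$ with $\Psi s=h'\,\Psi r$. Then $r-ds-sd$ lies in $\cI_m$, and its image under $\Psi$ is $(1-\Psi d\,h'-h'\,\Psi d)\Psi r=0$. So $1-d(h+s)-(h+s)d\in\cI_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm complex}]
Let $\cS_m$ consist of the trivial chain $(1)$ and the chains in $\cS_p(G)$ with $|P_1|>p^m$. Let $C_m$ be the graded object
$$C_m=\bigoplus_{\sigma\in[G\backslash\cS_m]}(G_\sigma,b_\sigma),$$
with $(G_\sigma,b_\sigma)$ in degree $|\sigma|$. Conjugate chains give isomorphic pairs, so the choice of representatives does not matter. The graded object in the theorem is $C_0$.

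The summands of $\Psi_jC_m$ are indexed by pairs $(\sigma,Q)$ with $Q\le G_\sigma$. We call $(\sigma,Q)$ {\em inner} if $\sigma=(1)$ or $Q\le P_1$, and {\em outer} otherwise. This depends only on the $G_\sigma$-class of $Q$. Accordingly we write $\Psi_jC_m=I_{m,j}\oplus O_{m,j}$. By descending induction on $m$, we construct an endomorphism $d_m$ of $C_m$ of degree $1$ such that:
\begin{itemize}
\item[(a)] $d_m$ is contractible modulo $\cI_m$.
\item[(b)] For $1\le j\le m$, the morphism $\Psi_jd_m$ is block diagonal on $I_{m,j}\oplus O_{m,j}$, and its block $o_{m,j}$ on $O_{m,j}$ is contractible.
\end{itemize}
The theorem is (a) for $m=0$, together with \ref{contractible}.

If $p^m=|G|_p$, then $C_m=(G,b)$. Its identity lies in $\cI_m$, and there are no outer pairs. So we can take $d_m=0$. Now let $m\ge1$, and suppose that $d_m$ has been constructed.

\medskip\noindent{\em Step 1: the new terms.}
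Put $U=I_{m,m}$, a graded object of $\cD_m$. If $(\sigma,Q)$ is inner and $|Q|=p^m$, let $\tau$ be the chain obtained by inserting $Q$ into $\sigma$ directly after $P_0$. Then $G_\tau=N_{G_\sigma}(Q)$ and $b_\tau=\Br_Q(b_\sigma)$. Since $P_1\le G_\sigma$, this gives a bijection from the $G$-classes of these inner pairs to the $G$-classes in $\cS_{m-1}\setminus\cS_m$. Hence
$$C_{m-1}=C_m\oplus U[-1],\qquad\text{where }U[-1]^n=U^{n-1}.$$
The normal subgroup $Q$ in a summand of $U$ is the first nontrivial term of the corresponding chain $\tau$. So for $1\le j\le m-1$ we have
\begin{equation}\label{eq inout}
I_{m-1,j}=I_{m,j}\oplus\Psi_j^{\inn}U[-1],\qquad O_{m-1,j}=O_{m,j}\oplus\Psi_j^{\out}U[-1].
\end{equation}
We use (\ref{eq inout}) as a definition for $j=m$. Then $I_{m-1,m}=U\oplus U[-1]$ by Lemma~\ref{lem inout}(3).

The morphisms $\pi_Q$ and $\eta_Q$ for the pairs $(G_\sigma,b_\sigma)$ combine into morphisms $\pi\colon U\to C_m$ and $\eta\colon C_m\to U$ of degree $0$. If $(\sigma,Q)$ is inner, then so is $(\sigma,Q')$ for every $G_\sigma$-conjugate $Q'$ of a subgroup of $Q$. Thus \ref{pi eta} gives, for $1\le j\le m$:
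\begin{itemize}
\item[(c)] The component $\Psi_j^{\inn}U\to O_{m,j}$ of $\Psi_j\pi$ and the component $O_{m,j}\to\Psi_j^{\inn}U$ of $\Psi_j\eta$ are zero.
\item[(d)] The components of $\Psi_m\pi$ and $\Psi_m\eta$ between $\Psi_m^{\inn}U=U$ and $I_{m,m}=U$ are the identity.
\end{itemize}

\medskip\noindent{\em Step 2: the new differential.}
Choose $h$ with $d_mh+hd_m-1\in\cI_m$. Let $a$ and $g$ be the components $U\to U$ of $\Psi_md_m$ and $\Psi_mh$. By (a), (b) and Lemma~\ref{lem ideal},
$$a^2\in\cJ_m\qquad\text{and}\qquad ag+ga-1\in\cJ_m.$$
On $U\oplus U[-1]$, the endomorphism $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ of degree $1$ is contractible. Conjugating it by the automorphism $\left(\begin{smallmatrix}1&0\\-g&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ of degree $0$, we obtain the contractible endomorphism
$$\delta=\begin{pmatrix}a-a^2g&-a^2\\ 1-ag-ga+ga^2g&-a+ga^2\end{pmatrix}=\begin{pmatrix}a+\rho_{11}&\rho_{12}\\ \rho_{21}&-a+\rho_{22}\end{pmatrix},$$
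where all $\rho_{rs}$ lie in $\cJ_m$. We define $d_{m-1}$ on $C_m\oplus U[-1]$ by
$$d_{m-1}=\begin{pmatrix}d_m+\pi\rho_{11}\eta&\pi\rho_{12}\\ \rho_{21}\eta&-a+\rho_{22}\end{pmatrix}.$$

\medskip\noindent{\em Step 3: verification.}
Let $1\le j\le m$. By Lemma~\ref{lem inout} we have $\Psi_j\rho_{rs}=\Psi_j^{\inn}\rho_{rs}\oplus0$. By (c), the images under $\Psi_j$ of $\pi\rho_{11}\eta$, $\pi\rho_{12}$, $\rho_{21}\eta$ and $\rho_{22}$ therefore have nonzero components only from $I_{m-1,j}$ to itself. Using (b) and Lemma~\ref{lem inout}(1), we see that $\Psi_jd_{m-1}$ is block diagonal on $I_{m-1,j}\oplus O_{m-1,j}$, with second block
$$o_{m,j}\oplus\Psi_j^{\out}(-a).$$
This block is contractible, because $-a$ is contractible modulo $\cJ_m$ and $\Psi_j^{\out}$ kills $\cJ_m$. This proves (b) for $m-1$.

For $j=m$, the first block of $\Psi_md_{m-1}$ is $\delta$, by (d). So $\Psi_md_{m-1}$ is contractible. Finally, $d_{m-1}$ is congruent to $d_m\oplus(-a)$ modulo $\cI_m$, so it is contractible modulo $\cI_m$. Lemma~\ref{lem patch} now gives (a) for $m-1$.
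\end{proof}

Additive functors preserve contractible complexes, so we obtain a blockwise analogue of Webb's sequence.

\begin{corollary}
Let $F$ be an additive functor from $\cB$ to a module category with $F(\un)=0$, for example a stable diagonal $p$-permutation functor over any commutative ring. Then there is a split exact sequence, natural in $F$,
$$0\to F(G,b)\to\bigoplus_{|\sigma|=1}F(G_\sigma,b_\sigma)\to\bigoplus_{|\sigma|=2}F(G_\sigma,b_\sigma)\to\cdots,$$
where $\sigma$ runs over $[G\backslash\cS_p(G)]$.
\end{corollary}

\begin{remark}
Section~\ref{brauer} and the proof above work over any field of characteristic $p$, with $\cI_0$ defined as the span of the projective bimodules. So if $b$ has coefficients in a subfield $k_0$ of $k$, the differential and the contraction can be chosen to be defined over $k_0$. They are then invariant under the automorphisms of $k$ over $k_0$.
\end{remark}

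\section{Lifting stable isomorphisms}\label{lifting}

\begin{nothing}\label{cartan}
Let $R_k(G,b)$ be the Grothendieck group of $kGb$-modules, and let $\Proj(G,b)=\Hom_{\cB}(\un,(G,b))$ be that of projective $kGb$-modules. Both extend to additive functors on $\cB$. The groups $R_k(X)$ and $\Proj(X)$ are free of the same rank $l(X)$, with dual bases given by the simple modules and their projective covers. The Cartan map embeds $\Proj(X)$ in $R_k(X)$. Its matrix $c_X$ is symmetric and positive definite, and its entries are the {\em Cartan invariants} of $X$. The elementary divisors of $c_G$ are the numbers $|C_G(x)|_p$, for $x$ running over representatives of the $p$-regular classes. The Brauer character of a projective module takes at $x$ a value divisible by $|C_G(x)|_p$. For these classical facts see \cite{BN} and \cite[Chapter~3]{NT}.

Let $\alpha\colon X\to Y$ be a morphism, and let $A$ be the matrix of $R_k(\alpha)$. Then $\Proj(\alpha)$ has matrix $c_Y^{-1}Ac_X$. By adjunction, $R_k(\alpha^*)$ has the transposed matrix:
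\begin{equation}\label{eq dual}
R_k(\alpha^*)=c_X\,A^t\,c_Y^{-1}.
\end{equation}
Thus $R_k(\alpha^*\alpha)=c_X(A^tc_Y^{-1}A)$ is the product of a positive definite and a positive semidefinite symmetric matrix. In particular, its eigenvalues are real and nonnegative.
\end{nothing}

\begin{theorem}\label{thm lifting}
Let $X$ and $Y$ be objects of $\cB$ which are isomorphic in $\overline{\cB}$, and suppose that $l(X)=l(Y)$.
\begin{enumerate}
\item If $p$ is odd, or if some Cartan invariant of $X$ is not divisible by $8$, then $X\cong Y$ in $\cB$.
\item In all cases $X\oplus\un\cong Y\oplus\un$ in $\cB$, and $X\cong Y$ in $\SR\cB$ for every commutative local ring $\SR$.
\end{enumerate}
\end{theorem}

The proof has two ingredients. The first reduces the problem to linear algebra.

\begin{lemma}\label{lem criterion}
Let $\SR$ be a subring of $\mathbb{Q}$, and let $\alpha\colon X\to Y$ be a stable isomorphism. Suppose that there is an isomorphism $f\colon\SR R_k(X)\to\SR R_k(Y)$ such that $f-R_k(\alpha)$ has image in $\SR\Proj(Y)$. Then $X\cong Y$ in $\SR\cB$.
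\end{lemma}

\begin{proof}
The group $\cI_0(X,Y)$ has a basis consisting of the bimodules $P_T\otimes_kP_S^*$, where $P_S$ and $P_T$ are the projective covers of simple modules $S$ and $T$. Such a bimodule sends $[S]$ to $[P_T]$ and kills the classes of the other simple modules. So $R_k$ induces an isomorphism
$$\SR\cI_0(X,Y)\cong\Hom_{\SR}\big(\SR R_k(X),\SR\Proj(Y)\big).$$
Changing $\alpha$ by an element of $\SR\cI_0$, we may assume that $R_k(\alpha)=f$. Let $\beta$ be an inverse of $\alpha$ modulo $\SR\cI_0$. The map $f^{-1}-R_k(\beta)=R_k(1-\beta\alpha)f^{-1}$ has image in $\SR\Proj(X)$. So we may also assume that $R_k(\beta)=f^{-1}$. Then $1-\beta\alpha$ and $1-\alpha\beta$ lie in $\SR\cI_0$ and are killed by $R_k$. Hence they are zero.
\end{proof}

The second ingredient is a congruence for determinants. Its proof uses the filtration of class functions by defect groups of conjugacy classes, which goes back to Brauer. For the structure of $k\otimes R_k$ as a diagonal $p$-permutation functor, see also \cite{Bouc}.

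\begin{proposition}\label{prop det}
Let $\alpha\colon X\to Y$ be a stable isomorphism. If all Cartan invariants of $X$ are divisible by $p$, then $\det R_k(\alpha^*\alpha)\equiv1\pmod p$.
\end{proposition}

\begin{proof}
We construct some additive functors on the categories $\cD_m$, $m\ge0$, and natural maps between them. It suffices to do this on triples $W=(H,1,P)$. The constructions extend to direct sums, and to triples $(H,c,P)$ by taking images of the idempotents $[kHc]$.

\medskip\noindent{\em Step 1: the functors $\Lambda$ and $F$.}
Put $K=C_H(P)$, and let $\Lambda(W)$ be the quotient of $R_k(H)$ by the kernel of $\Res^H_K$. Let $M$ be a full bimodule from $W$ to $(H',1,P')$, and put $K'=C_{H'}(P')$. By Lemma~\ref{lem full} we have $M\cong\bigoplus_\varphi M(\Delta_\varphi)$. The group $K'$ preserves each summand, and $H$ permutes the indices $\varphi$ with stabilizers $K$. So $\Res_{K'\times H}M\cong M_0\otimes_{kK}kH$ for a diagonal $(kK',kK)$-bimodule $M_0$. Hence $\Res_{K'}(M\otimes_{kH}V)\cong M_0\otimes_{kK}\Res_KV$, and $\Lambda$ is a quotient functor of $R_k$ on $\cD_m$.

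By Brauer character theory, $\Lambda(W)$ is free, of rank the number of $H$-classes in $K_{p'}$. The $k$-valued trace functions of $kH$-modules span all class functions $H_{p'}\to k$. Comparing dimensions, we can identify $F(W):=k\otimes\Lambda(W)$ with the space of $H$-invariant functions $K_{p'}\to k$. On $\cD_0=\cB$ we have $F=k\otimes R_k$.

\medskip\noindent{\em Step 2: for $j\ge1$, restriction of functions $r_j\colon F(G)\to F(\Psi_jG)$ is natural on $\cB$.}
Let $\eta\colon G\to\Psi_jG$ have components $\eta_P$, so that $r_j$ is induced by $R_k(\eta)$. Let $M$ be a diagonal $(kH,kG)$-bimodule and $V$ a $kG$-module. Let $Q\le H$ be a chosen representative of order $p^j$, and let $y\in C_H(Q)_{p'}$. We must show that $y$ has the same trace on $M\otimes_{kG}V$ as on the $Q$-component of $\Psi_j[M]\,\eta\,[V]$.

Put $L=Q\times\langle y\rangle$, and let $\beta\colon G\to L$ be the class of $M$ restricted to $L\times G$. Then $\Psi_jL=(L,1,Q)$, and $\Psi_j\beta$ is the $Q$-component of $\Psi_j[M]$ followed by restriction to $L$. So the two traces are those of $y$ on $\beta[V]$ and on $\Psi_j(\beta)\eta[V]$.

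Every morphism into $L$ lies in $\cI_j$, so $\Psi_j\beta\in\cJ_j$. Lemma~\ref{lem inout} and \ref{pi eta} give $\Psi_j\big(\Psi_j(\beta)\eta\big)=\Psi_j\beta$. By Lemma~\ref{lem ideal}, it follows that $\beta-\Psi_j(\beta)\eta\in\cI_{j-1}$.

Now let $N$ be an indecomposable diagonal $(kL,kG)$-bimodule with vertices of order less than $p^j$. Then $N\otimes_{kG}V$ is projective relative to a proper subgroup $S$ of $Q$. By Higman's criterion, its identity is $\mathrm{Tr}_S^L(e)$ for some $kS$-endomorphism $e$. Since $y$ is central in $L$, its trace on $N\otimes_{kG}V$ is $|L:S|\,\tr(ye)=0$. This proves the claim.

It follows that, for $j>m$, restriction of functions $r_j^+\colon F(W)\to F(\Psi_j^+W)$ is natural on $\cD_m$. Indeed, $k\otimes R_k(W)\to F(W)$ is a natural surjection, and its composite with $r_j^+$ is a component of $r_j$.

\medskip\noindent{\em Step 3: a filtration.}
For $j\ge m$, let $F_j(W)$ consist of the functions in $F(W)$ which vanish at all $x$ with $|C_H(x)|_p>p^j$. If $x\in K_{p'}$, then every Sylow $p$-subgroup of $C_H(x)$ contains $P$. So $F_j=\bigcap_{i>j}\ker r_i^+$, and $F_j$ is a subfunctor of $F$. We write $F^\circ$ for the first term $F_m$ of this filtration on $\cD_m$.

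Let $Q$ be a $p$-subgroup of $H$ and let $x\in C_H(Q)$. Then $Q$ is a Sylow $p$-subgroup of $C_H(x)$ if and only if it is one of $C_{N_H(Q)}(x)$. By Sylow's theorem, two elements with this property are conjugate in $H$ if and only if they are conjugate in $N_H(Q)$. Hence $r_j^+$ induces a natural isomorphism $F_j(W)/F_{j-1}(W)\cong F^\circ(\Psi_j^+W)$ for $j>m$. Therefore every endomorphism $u$ in $\cD_m$ satisfies
\begin{equation}\label{eq det}
\det F(u)=\det F^\circ(u)\prod_{j>m}\det F^\circ(\Psi_j^+u).
\end{equation}

\medskip\noindent{\em Step 4: determinants.}
Let $a$ be an isomorphism in $\cD_m$. We claim that $\det F^\circ(a^*a)=1$. The map $\Lambda(a^*a)$ is an automorphism of a free abelian group, so it has determinant $\pm1$. Its eigenvalues are among those of $R_k(a^*a)$, which are nonnegative by \ref{cartan}. Hence $\det F(a^*a)=1$. Moreover $\Psi_j^+(a^*a)=(\Psi_j^+a)^*(\Psi_j^+a)$, and $\Psi_j^+a$ is an isomorphism. The claim now follows from (\ref{eq det}) by descending induction on $m$, among objects whose groups have order at most a fixed bound.

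Finally, $\Psi_j\alpha$ is an isomorphism for each $j\ge1$, because $\Psi_j$ kills $\cI_0$. By the claim and (\ref{eq det}) with $m=0$, we get $\det F(\alpha^*\alpha)=\det F^\circ(\alpha^*\alpha)$. By \ref{cartan}, the image of $k\otimes\Proj(G)$ in $F(G)$ is contained in $F^\circ(G)$ and has the same dimension. Passing to summands, $F^\circ(X)$ is the image of $k\otimes\Proj(X)$ in $F(X)$. This image is zero by hypothesis. So $\det F(\alpha^*\alpha)=1$ in $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm lifting}]
We may assume that $l=l(X)>0$. Let $\alpha\colon X\to Y$ be a stable isomorphism. It induces an isomorphism $R_k(X)/\Proj(X)\to R_k(Y)/\Proj(Y)$. So $c_X$ and $c_Y$ have the same elementary divisors $p^{s_1}\le\cdots\le p^{s_l}$, and the same determinant. Put $s=s_1$. Then $p^s$ is the greatest common divisor of the Cartan invariants of $X$.

Choose a basis of $R_k(Y)$ in which $\Proj(Y)=\bigoplus_ip^{s_i}\Z$, and let $f$ be the matrix of $R_k(\alpha)$. For the purpose of Lemma~\ref{lem criterion}, we may change the $i$-th row of $f$ arbitrarily modulo $p^{s_i}$. The rows with $s_i>0$ are linearly independent modulo $p$, since $f$ induces a surjection onto $R_k(Y)/\Proj(Y)$. Changing the other rows, we can make $\det f$ prime to $p$. Hence $X\cong Y$ over $\Z_{(p)}$. Over $\Z[1/p]$ the groups $\Proj(Y)$ and $R_k(Y)$ coincide, so the lemma gives $X\cong Y$ over this ring too. Every local ring is an algebra over $\Z_{(p)}$ or over $\Z[1/p]$. This proves the statement about local rings.

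Suppose now that
\begin{equation}\label{eq congruence}
\det f\equiv\pm1\pmod{p^s}.
\end{equation}
Multiplying the first row by a suitable integer congruent to $1$ modulo $p^s$, we can arrange that $\det f\equiv\pm1\pmod{p^{s_l}}$. The reduction map $\mathrm{SL}_l(\Z)\to\mathrm{SL}_l(\Z/p^{s_l}\Z)$ is surjective, so $f$ is congruent modulo $p^{s_l}$ to a matrix in $\mathrm{GL}_l(\Z)$. By Lemma~\ref{lem criterion}, $X\cong Y$ in $\cB$.

Condition (\ref{eq congruence}) is automatic if $p^s\in\{1,2,4\}$. This settles Assertion~1 for $p=2$, and for $s=0$. Let $p$ be odd and $s>0$, and put $t=\det R_k(\alpha)$. By (\ref{eq dual}) we have $\det R_k(\alpha^*)=t$. Proposition~\ref{prop det} gives $t^2\equiv1\pmod p$, so $t\equiv\pm1\pmod p$. Replace $\alpha$ by the stable isomorphism $\alpha(\alpha^*\alpha)^{(p^s-1)/2}$. Its determinant is $t^{p^s}\equiv\pm1\pmod{p^s}$, so (\ref{eq congruence}) holds. This completes Assertion~1.

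Finally, $X\oplus\un$ has a Cartan invariant equal to $1$. So Assertion~1 applies to $X\oplus\un$ and $Y\oplus\un$.
\end{proof}

\section{Alperin's weight conjecture over the integers}\label{alperin}

We first record the integral form of (\ref{eq BBY}).

\begin{corollary}\label{cor K0}
Let $(G,b)$ be a pair, and let $r,r'\ge1$ be integers with $r'-r=n_{G,b}$. Then $C^{\ev}\oplus\un^{\oplus r}\cong C^{\od}\oplus\un^{\oplus r'}$ in $\cB$. In particular, for every commutative ring $\SR$,
$$\sum_{\sigma\in[G\backslash\cS_p(G)]}(-1)^{|\sigma|}\,[\SR T^\Delta_{G_\sigma,b_\sigma}]=n_{G,b}\,[\SR T^\Delta_{\un,1}]$$
in the Grothendieck group of finitely generated projective diagonal $p$-permutation functors over $\SR$.
\end{corollary}

\begin{proof}
The two objects are isomorphic in $\overline{\cB}$ by Theorem~\ref{thm complex}. They have the same number of simple modules, and the first has a Cartan invariant equal to $1$. Apply Theorem~\ref{thm lifting}(1).
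\end{proof}

\begin{nothing}\label{example}
Let $p=2$, and let $E$ be the extraspecial group of order $27$ and exponent $3$, with center $Z$. The quaternion subgroup $Q$ of order $8$ of $\mathrm{SL}_2(3)$ acts on $E$, trivially on $Z$. Its involution $z$ acts on $E/Z$ by inversion. Put $G=E\rtimes Q$ and $H=C_G(z)=Z\times Q$.

Let $b\in kZ$ be the primitive idempotent of a nontrivial character of $Z$. Then $kEb\cong\mathrm{M}_3(k)$. Since $H^2(Q,k^\times)=0$, we have $kGb\cong\mathrm{M}_3(kQ)$, while $kHb\cong kQ$. So $(G,b)$ and $B=(H,b)$ are blocks with one simple module each, of dimensions $3$ and $1$ respectively. Both have Cartan invariant $8$.

Every nontrivial subgroup $P$ of $Q$ is normal in $Q$ and has $z$ as its only involution. Hence $N_G(P)=H$ and $\Br_P(b)=b$, and distinct subgroups of $Q$ are not conjugate in $G$. There are $5$, $7$ and $3$ chains $\sigma$ in $Q$ with $|\sigma|=1$, $2$ and $3$ respectively. Thus
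$$C^{\ev}=(G,b)\oplus B^{\oplus7},\qquad C^{\od}=B^{\oplus8},\qquad n_{G,b}=0.$$
For examples separating other kinds of equivalence by means of endotrivial sources, see \cite{Huang}.
\end{nothing}

\begin{proposition}\label{prop example}
In the situation of {\rm\ref{example}}, the objects $(G,b)\oplus B^{\oplus r}$ and $B^{\oplus(r+1)}$ are not isomorphic in $\cB$ for any $r\ge0$.
\end{proposition}

\begin{proof}
We use the subgroups of $Q$ as representatives. Then $\Psi_j(G,b)=\Psi_jB$ for $j\ge1$, and $\Psi_1B=(H,b,\langle z\rangle)$. The morphisms $\pi=\pi_P\colon B\to(G,b)$ and $\eta=\eta_P$ are the same for all nontrivial $P\le Q$. By \ref{pi eta}, $\Psi_j\pi$ and $\Psi_j\eta$ are identities for all $j\ge1$. So $\pi\eta\equiv1$ modulo $\cI_0$, by Lemma~\ref{lem ideal}(2).

An indecomposable diagonal $(kH,kH)$-bimodule is either projective or full for $\langle z\rangle$. Hence every $\gamma\colon B\to B$ satisfies $\gamma\equiv\Psi_1\gamma$ modulo $\cI_0$. For $\beta\colon(G,b)\to B$ it follows that
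$$\beta\equiv\beta\pi\eta\equiv\Psi_1(\beta\pi)\,\eta=\Psi_1(\beta)\,\eta\pmod{\cI_0}.$$
Apply $R_k$, which sends each of these morphisms to an integer. We have $R_k(\eta)=3$, and $R_k$ sends the morphisms into $B$ which lie in $\cI_0$ to multiples of $8$. So
$$R_k(\gamma)\equiv R_k(\Psi_1\gamma)\qquad\text{and}\qquad R_k(\beta)\equiv3\,R_k(\Psi_1\beta)\pmod 8.$$
Consequently every morphism $f\colon(G,b)\oplus B^{\oplus r}\to B^{\oplus(r+1)}$ satisfies
$$\det R_k(f)\equiv3\det R_k(\Psi_1f)\pmod8.$$
If $f$ were an isomorphism, both determinants would be $\pm1$. This is impossible.
\end{proof}

In particular, the number $8$ in Theorem~\ref{thm lifting}(1) cannot be replaced by a higher power of $2$.

\bigskip
\begin{proof}[Proof of Theorem~\ref{thm main}]
We have $n_{G,b}=l(C^{\ev})-l(C^{\od})$. So by Theorems~\ref{thm complex} and~\ref{thm lifting}, statement (i) implies (ii) and (iii), and it implies (iv) when $p$ is odd. Conversely, $\Hom_{\SR\cB}(\un,X)$ is a free $\SR$-module of rank $l(X)$. Hence each of (ii), (iii) and (iv) implies (i). The last statement is Proposition~\ref{prop example} with $r=7$.
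\end{proof}

The main theorem of the preprint \cite{OpenAI} states that, for every prime $p$ and every $p$-block of a finite group, the number of simple modules in the block equals the number of conjugacy classes of its weights. By \cite[Theorem~3.8]{KR}, it implies that $n_{G,b}=0$ for all blocks of positive defect. Theorem~\ref{thm main} then gives:

\begin{corollary}\label{cor AWC}
Assume the main theorem of {\rm\cite{OpenAI}}. Let $b$ be a block idempotent of $kG$ of positive defect, and let $\SR$ be a commutative ring. If $p$ is odd or $\SR$ is local, then
$$\bigoplus_{\substack{\sigma\in[G\backslash\cS_p(G)]\\ |\sigma|\ \mathrm{even}}}\SR T^\Delta_{G_\sigma,b_\sigma}\;\cong\bigoplus_{\substack{\sigma\in[G\backslash\cS_p(G)]\\ |\sigma|\ \mathrm{odd}}}\SR T^\Delta_{G_\sigma,b_\sigma}.$$
For all $p$ and $\SR$, the two sides become isomorphic after adding one copy of $\SR T^\Delta_{\un,1}$ to each.
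\end{corollary}

\end{document}
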